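\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\pair}[2]{\langle #1,#2^{\vee}\rangle}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\gfd}{gfd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Dist}{Dist}
\begin{document}
\title{Infinitesimal invariants of tilting modules.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}
Let $G$ be a simple simply connected algebraic group over an algebraically
closed field $k$ of characteristic $p>0$. We write $R_+$ for the positive
roots, $\Pi$ for the simple roots and $X_+$ for the dominant weights. As
usual $\varpi_\delta$ $(\delta\in\Pi)$ are the fundamental weights, $\rho$ is
their sum and $h$ is the Coxeter number. For $\lambda\in X_+$ we have the
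simple, Weyl, induced and indecomposable tilting modules $L(\lambda)$,
$\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$, see \cite{J}.

Let $r\ge 1$, let $q=p^r$ and let $G_r$ be the $r$-th Frobenius kernel. If $N$
is a $G$-module, then $N^{G_r}$ is the $r$-th Frobenius twist of a $G$-module
$$
\Inv_r(N)=(N^{G_r})^{[-r]}.
$$

S.Donkin conjectured in \cite{D1} that $\Inv_1(N)$ has a good filtration
whenever $N$ has one. W.van der Kallen \cite{K} proved this in rank one. He
also found a counterexample, for $SL_3$ in characteristic $3$ (see also
\cite{RSV}, \S 4). One is thus led to ask whether the conjecture survives for
tilting modules:

\smallskip
{\em If $T$ is tilting, must $\Inv_r(T)$ be tilting, or at least have a good
filtration?}
\smallskip

Two positive results are known. For $G=SL_2$ the module $\Inv_r(T)$ is always
tilting; T.Raedschelders, \v S.\v Spenko and M.Van den Bergh \cite{RSV} proved
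this and used it to decompose Frobenius direct images of rings of invariants.
For arbitrary $G$ the same is true when $T$ is projective over $G_r$, provided
that $G$ satisfies Donkin's tilting module conjecture \cite{D2}. The latter is
a different conjecture, recalled in \ref{tmc}, which is known to hold for
$p\ge 2h-4$, see \cite{BNPS1}, \cite{BNPS2}. For $p>h$ P.Achar and W.Hardesty
\cite{AH} have described the $G_1$-cohomology of tilting modules in terms of
the nilpotent cone. We know of no earlier work which decides the question in
rank at least two.

We show that the answer is negative for every group of rank at least two, in
every characteristic and for every $r$. Moreover, we locate the failure. A
{\em tensor ideal} is a full subcategory of the category $\cT$ of tilting
modules which is closed under direct sums, direct summands and tensor products
with objects of $\cT$. The {\em good filtration dimension} $\gfd N$ is the
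least length of a resolution $0\to N\to N^0\to\dots\to N^d\to 0$ by modules
with good filtrations.

\smallskip
{\bf Main Theorem.} {\em Suppose that $G$ has rank at least two. Let
$\cI\subset\cT$ be a tensor ideal and let $r\ge 1$.}

(i) {\em If some object of $\cI$ is not projective over $G_1$ (for instance if
$\cI=\cT$), then the numbers $\gfd\Inv_r(T)$, $T\in\cI$, are unbounded.}

(ii) {\em If $G$ satisfies the tilting module conjecture (for instance if
$p\ge 2h-4$), then the following conditions are equivalent:}

\quad (a) {\em $\Inv_r(T)$ is tilting for all $T\in\cI$;}

\quad (b) {\em $\Inv_r(T)$ has a good filtration for all $T\in\cI$;}

\quad (c) {\em the numbers $\gfd\Inv_r(T)$, $T\in\cI$, are bounded;}

\quad (d) {\em all objects of $\cI$ are projective over $G_r$.}
\smallskip

The counterexamples are explicit. For $G=SL_3$ the module
$\Inv_1T((pa+3p-3)\varpi_1)$ has no good filtration as soon as $a\ge 2p+4$ and
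$p\nmid a+1$. For $a=p^s-2$ its good filtration dimension tends to infinity
with $s$. It also follows that for $SL_n$, $n\ge 3$, the rings of infinitesimal
invariants of sufficiently many vectors have no good filtration, in contrast
with the case $n=2$.

The proof goes as follows. We fix adjacent simple roots $\alpha,\beta$ and a
large dominant weight $\nu$ orthogonal to $\beta$, and we put
$$
\lambda=q\nu+(q-1)(2\rho-\beta).
$$
Frobenius splitting shows that $\Inv_rT(\lambda)$ contains $\Delta(\nu)$. On
the other hand, the weight multiplicities of $\Inv_rT(\lambda)$ on the line
$\nu+\BZ\alpha$ can be bounded in terms of the tilting $SL_2$-module of highest
weight $\pair{\lambda}{\alpha}$. Since $\pair{2\rho-\beta}{\alpha}>2$, this
module has its Weyl factors in the wrong places. As a result there are too few
invariants to enlarge $\Delta(\nu)$ to a module with a good filtration.

\section{Preliminaries.}

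\subsection{}
\label{gfd}
All $G$-modules are finite dimensional unless stated otherwise. For $N\ne 0$
the number $\gfd N$ is the largest $i$ such that
$\Ext^i_G(\Delta(\lambda),N)\ne 0$ for some $\lambda\in X_+$, see \cite{FP},
\S 3. In particular it does not increase when we pass to a direct summand. For
an exact sequence $0\to A\to B\to C\to 0$ the long exact sequence of $\Ext$
gives
$$
\gfd B\le\max(\gfd A,\gfd C),\qquad \gfd A\le\max(\gfd B,\gfd C+1).
$$
It also gives $\gfd A=\gfd C+1$ whenever $\gfd C>\gfd B$.

By the theorems of Donkin and Mathieu, good filtrations are preserved by tensor
products and by restriction to Levi subgroups and to their derived groups
(\cite{J}, II.4.21 and II.4.24). Hence $\gfd$ does not increase under such a
restriction, nor under tensoring with a module which has a good filtration.

\subsection{}
\label{string}
We identify the weights of $SL_2$ with integers; thus for an integer $m\ge 0$
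the symbols $L(m)$, $\Delta(m)$, $\nabla(m)$, $T(m)$ denote $SL_2$-modules. For
$\delta\in\Pi$ let $S_\delta\simeq SL_2$ be the corresponding subgroup of $G$.
Given a $G$-module $N$ and a weight $\mu$, put
$$
N[\mu,\delta]=\bigoplus_{j\in\BZ}N_{\mu+j\delta}.
$$
This is a direct summand of the restriction of $N$ to $S_\delta$. So by
\ref{gfd}
\begin{equation}
\label{eq:res}
\gfd N[\mu,\delta]\le\gfd N .
\end{equation}

{\bf Proposition.} (\cite{J}, II.5.21 and \cite{D2}, 1.5) {\em Let
$\lambda\in X_+$ and $m=\pair{\lambda}{\delta}$. Then
$\Delta(\lambda)[\lambda,\delta]\simeq\Delta(m)$ and
$T(\lambda)[\lambda,\delta]\simeq T(m)$.}

Comparing characters we get an equality of multiplicities in Weyl filtrations:
\begin{equation}
\label{eq:mult}
(T(\lambda):\Delta(\lambda-d\delta))=(T(m):\Delta(m-2d)),\qquad d\ge 0.
\end{equation}
Here and below the multiplicity of a non-dominant weight is taken to be zero.

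\subsection{}
\label{sl2}
For the group $SL_2$ the functor $N\mapsto L(p^t-1)\otimes N^{[t]}$ is an
equivalence of the category of all modules with a sum of its blocks. It takes
$\Delta(u-1)$ to $\Delta(p^tu-1)$ and $\nabla(u-1)$ to $\nabla(p^tu-1)$, see
\cite{J}, II.3.19 and II.10.5. So it preserves tilting modules and $\gfd$.

The good filtration dimensions of Weyl modules for $SL_2$ were found by
A.Parker \cite{P}. We need only the following estimates, and we include a
proof.

{\bf Lemma.} (i) {\em If all weights of an $SL_2$-module $N$ are at most $m$,
where $m\ge 0$, then $\gfd N\le m/2$.}

(ii) {\em If $a+1=p^tu$ with $p\nmid u$, then
$\gfd\Delta(a)\ge\lfloor u/p\rfloor$.}

{\bf Proof.} (i) It is enough to treat simple modules. All weights of
$\nabla(m)/L(m)$ are at most $m-2$, and this quotient is zero for $m\le 1$. So
we may use induction on $m$.

(ii) We may assume that $t=0$. Then $a=pn+j$ with $0\le j\le p-2$ and
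$n=\lfloor u/p\rfloor$. We use induction on $n$, the case $n=0$ being trivial.
If $n=1$, then $\dim L(a)=2(j+1)<a+1$. So $\Delta(a)\not\simeq\nabla(a)$, and
$\Delta(a)$ has no good filtration.

Let $n\ge 2$. The module $\nabla(j+1)=\Delta(j+1)$ is simple, and
$\nabla(j+1)\otimes\Delta(pn-1)$ has a filtration with factors
$\Delta(pn-1+w)$, where $w$ runs over the weights of $\nabla(j+1)$. By the
linkage principle the factors with $w=\pm(j+1)$ form a direct summand $\Theta$.
We get an exact sequence
$$
0\to\Delta(a)\to\Theta\to\Delta(p(n-1)+(p-2-j))\to 0 .
$$
By (i) we have
$$
\gfd\Theta\le\gfd\Delta(pn-1)=\gfd\Delta(n-1)\le (n-1)/2<n-1.
$$
By induction the last term of the sequence has $\gfd\ge n-1$. Hence
$\gfd\Delta(a)\ge n$ by \ref{gfd}. $\square$

\subsection{}
\label{tmc}
For $\lambda,\mu\in X_+$ the module $T(\lambda+\mu)$ is a direct summand of
$T(\lambda)\otimes T(\mu)$. The module $T(\lambda)$ is projective over $G_r$ if
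and only if $\pair{\lambda}{\delta}\ge q-1$ for all $\delta\in\Pi$ (\cite{J},
II.E.8).

Let $w_0$ be the longest element of the Weyl group. One says that $G$ satisfies
the {\em tilting module conjecture} if for all $r$ and all $p^r$-restricted
$\lambda_0$ the restriction of $T((p^r-1)\rho+\lambda_0)$ to $G_r$ is the
injective hull of $L((p^r-1)\rho+w_0\lambda_0)$. In this case for any
$\lambda_1\in X_+$ we have (\cite{D2}, 2.1 or \cite{J}, II.E.9)
\begin{equation}
\label{eq:donkin}
T((p^r-1)\rho+\lambda_0+p^r\lambda_1)\simeq
T((p^r-1)\rho+\lambda_0)\otimes T(\lambda_1)^{[r]}.
\end{equation}
The conjecture will be assumed only in the proof of part (ii) of the Main
Theorem.

\section{Invariants in Weyl modules.}
Throughout this section and the next one we fix $\beta\in\Pi$ and put
$$
R'=R_+\setminus\{\beta\},\qquad \sigma=\sum_{\gamma\in R'}\gamma=2\rho-\beta .
$$
The weight $\sigma$ is dominant and $\pair{\sigma}{\beta}=0$. For $\eta$ in the
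root lattice we write $\eta=\sum_{\delta\in\Pi}c_\delta(\eta)\delta$.

\subsection{}
\label{lower}
We begin with a standard consequence of Frobenius splitting.

{\bf Lemma.} {\em Let $\nu\in X_+$ and $\pair{\nu}{\beta}=0$. Then
$\Delta(\nu)^{[r]}$ is isomorphic to a submodule of
$\Delta(q\nu+(q-1)\sigma)$.}

{\bf Proof.} Let $Y=G/P$, where $P$ is the minimal parabolic subgroup attached
to $\beta$. A weight $\eta$ orthogonal to $\beta$ defines a line bundle
$\cL(\eta)$ on $Y$. We have $H^0(Y,\cL(\eta))=\nabla(\eta)$ for dominant
$\eta$, and the canonical bundle is $\cL(-\sigma)$.

Let $F$ be the $r$-th power of the Frobenius morphism of $Y$. Duality for $F$
identifies $F_*\cL((q-1)\sigma)$ with the dual of $F_*\cO_Y$. Evaluation at $1$
then gives the trace map $F_*\cL((q-1)\sigma)\to\cO_Y$, see \cite{BK}, \S 1.3.
The variety $Y$ is Frobenius split (\cite{MR}), so the trace is a split
epimorphism of $\cO_Y$-modules. Tensor it with $\cL(\nu)$, apply the projection
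formula and take global sections. Since the trace is canonical, we obtain a
surjective homomorphism of $G$-modules
$$
\nabla(q\nu+(q-1)\sigma)\to\nabla(\nu)^{[r]}.
$$
It remains to apply contravariant duality. $\square$

\subsection{}
\label{free}
Let $U\subset G$ be the unipotent subgroup with roots $-\gamma$, $\gamma\in R'$.
Fix an order on $R'$. The distribution algebra $\Dist(U)$ has a basis formed by
the ordered products of divided powers $\prod_{\gamma\in R'}f_\gamma^{(n_\gamma)}$.
The products with all $n_\gamma<q$ form a basis of the subalgebra $\Dist(U_r)$
(\cite{J}, II.1.12 and II.3.3). Put
$$
\omega=\prod_{\gamma\in R'}f_\gamma^{(q-1)},
$$
and let $A\subset\Dist(U)$ be the span of all products
$\prod_{\gamma\in R'}f_\gamma^{(qn_\gamma)}$.

{\bf Lemma.} (i) {\em Multiplication $\Dist(U_r)\otimes A\to\Dist(U)$ is
bijective.}

(ii) {\em The elements of $\Dist(U_r)$ which are killed on the left by all
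$f_\gamma^{(n)}$ with $\gamma\in R'$ and $0<n<q$ are the scalar multiples of
$\omega$.}

{\bf Proof.} (i) For $0\le n<q$ we have
$f_\gamma^{(n)}f_\gamma^{(qn')}=f_\gamma^{(n+qn')}$. The graded algebra
associated with the order filtration of $\Dist(U)$ is commutative. So the
products of basis elements of $\Dist(U_r)$ and of $A$ are, up to terms of lower
order, exactly the basis elements of $\Dist(U)$.

(ii) The elements in question are the left integrals of the finite dimensional
Hopf algebra $\Dist(U_r)$, so they form a line. This line contains $\omega$,
because the weight $-(q-1)\sigma$ of $\omega$ is the lowest weight of
$\Dist(U_r)$. $\square$

\subsection{}
\label{verma}
Let $\kappa\in X_+$ and let $v_\kappa\in\Delta(\kappa)$ be a highest weight
vector. The subspace $E(\kappa)=\Delta(\kappa)[\kappa,\beta]$ is spanned by the
vectors $f_\beta^{(n)}v_\kappa$. By the Poincar\'e--Birkhoff--Witt theorem the
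action map
$$
\pi:\Dist(U)\otimes E(\kappa)\to\Delta(\kappa)
$$
is surjective. It preserves weights and is $\Dist(U)$-linear. The next lemma is
the usual comparison of a Weyl module with a generalized Verma module.

{\bf Lemma.} {\em Let $\mu\le\kappa$. If
$c_\delta(\kappa-\mu)\le\pair{\kappa}{\delta}$ for all
$\delta\in\Pi\setminus\{\beta\}$, then $\pi$ is bijective in weight $\mu$.}

{\bf Proof.} Write $w\cdot\kappa=w(\kappa+\rho)-\rho$. The characters of the
source and of the target of $\pi$ are
$$
\frac{e^{\kappa}-e^{s_\beta\cdot\kappa}}{\prod_{\gamma\in R_+}(1-e^{-\gamma})}
\qquad\mbox{and}\qquad
\frac{\sum_w(-1)^{l(w)}e^{w\cdot\kappa}}{\prod_{\gamma\in R_+}(1-e^{-\gamma})}.
$$
If $w\ne 1,s_\beta$, then $w\ge s_\delta$ in the Bruhat order for some simple
root $\delta\ne\beta$. Hence
$w\cdot\kappa\le s_\delta\cdot\kappa=\kappa-(\pair{\kappa}{\delta}+1)\delta$.
By our assumption $\mu\not\le w\cdot\kappa$, so $w$ does not contribute to the
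coefficient of $e^\mu$. Thus the two weight spaces have the same dimension.
$\square$

\subsection{}
\label{upper}
{\bf Proposition.} {\em Let $\kappa\in X_+$ and $\mu\le\kappa$. Suppose that
$$
c_\delta(\kappa-\mu)+(q-1)c_\delta(\sigma)\le\pair{\kappa}{\delta}
\qquad\mbox{for all }\delta\in\Pi\setminus\{\beta\}.
$$
Then}
$$
\dim(\Delta(\kappa)^{G_r})_\mu\le\dim(A\otimes E(\kappa))_{\mu+(q-1)\sigma}.
$$

{\bf Proof.} For $\gamma\in R'$ and $0\le n<q$ we have $n\gamma\le(q-1)\sigma$.
So by \ref{verma} the map $\pi$ is bijective in each of the weights
$\mu-n\gamma$.

Let $x\in\Delta(\kappa)_\mu$ be $G_r$-invariant and let $\tilde x$ be its unique
preimage of weight $\mu$. For $0<n<q$ we have
$\pi(f_\gamma^{(n)}\tilde x)=f_\gamma^{(n)}x=0$, and therefore
$f_\gamma^{(n)}\tilde x=0$. By \ref{free}(i) the source of $\pi$ is the free
$\Dist(U_r)$-module on the space $A\otimes E(\kappa)$. So \ref{free}(ii) shows
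that $\tilde x\in\omega\cdot(A\otimes E(\kappa))$. Since $\omega$ has weight
$-(q-1)\sigma$, the inequality follows. $\square$

\section{Invariants in tilting modules.}

\subsection{}
\label{key}
Let $\alpha\in\Pi$ be adjacent to $\beta$ in the Dynkin diagram. Put
$D=3\max_{\delta\in\Pi}c_\delta(\sigma)$. Let $\nu$ be a weight such that
$$
\pair{\nu}{\beta}=0,\qquad
\pair{\nu}{\delta}\ge D\quad\mbox{for all }\delta\in\Pi\setminus\{\beta\}.
$$
We attach to $\nu$ the following data:
$$
\lambda=q\nu+(q-1)\sigma,\qquad a=\pair{\nu}{\alpha},\qquad
m=\pair{\lambda}{\alpha},\qquad
M=(\Inv_rT(\lambda))[\nu,\alpha].
$$
Thus $M$ is an $SL_2$-module. Its weight space $M_{a-2j}$ is the space of
$G_r$-invariants of weight $q(\nu-j\alpha)$ in $T(\lambda)$.

{\bf Proposition.} (i) {\em The module $M$ has a submodule isomorphic to
$\Delta(a)$.}

(ii) {\em For any $j\in\BZ$ with $a-2j\ge D$ we have
$$
\dim M_{a-2j}\le\sum_{0\le i\le j}(T(m):\Delta(m-2qi)).
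$$
In particular $M$ has no weights greater than $a$.}

{\bf Proof.} (i) By \ref{lower} we have
$\Delta(\nu)^{[r]}\subset\Delta(\lambda)\subset T(\lambda)$. Hence
$\Delta(\nu)\subset\Inv_rT(\lambda)$, and we apply \ref{string}.

(ii) Put $\mu=q(\nu-j\alpha)$, so that $\lambda-\mu=(q-1)\sigma+qj\alpha$. The
functor of invariants is left exact. Therefore a Weyl filtration of
$T(\lambda)$ gives
\begin{equation}
\label{eq:sum}
\dim M_{a-2j}\le\sum_{\mu\le\kappa\le\lambda}
(T(\lambda):\Delta(\kappa))\,\dim(\Delta(\kappa)^{G_r})_\mu .
\end{equation}

Let us check that \ref{upper} applies to every dominant $\kappa$ in this sum.
Fix $\delta\in\Pi\setminus\{\beta\}$. Put $n=c_\delta(\lambda-\mu)$ and
$d=c_\delta(\lambda-\kappa)$, so that $0\le d\le n$. Then
$c_\delta(\kappa-\mu)=n-d$. The off-diagonal entries of the Cartan matrix are
nonpositive, so $\pair{\kappa}{\delta}\ge\pair{\lambda}{\delta}-2d$. Thus it
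suffices to show that
$$
2n+(q-1)c_\delta(\sigma)\le\pair{\lambda}{\delta}.
$$
If $\delta\ne\alpha$, the left hand side is
$3(q-1)c_\delta(\sigma)\le qD\le q\pair{\nu}{\delta}$. If $\delta=\alpha$, it
is $3(q-1)c_\alpha(\sigma)+2qj\le q(D+2j)\le qa$. In both cases we are done,
since $q\pair{\nu}{\delta}\le\pair{\lambda}{\delta}$.

Now $\mu+(q-1)\sigma=\lambda-qj\alpha$, so \ref{upper} gives
$$
\dim(\Delta(\kappa)^{G_r})_\mu\le\dim(A\otimes E(\kappa))_{\lambda-qj\alpha}.
$$
The right hand side vanishes unless $\lambda-qj\alpha\le\kappa$. As
$\kappa\le\lambda$, this forces $\kappa\in\lambda+\BZ\alpha$. The only basis
vectors of $A\otimes E(\kappa)$ with weights in $\kappa+\BZ\alpha$ are
$f_\alpha^{(ql)}\otimes v_\kappa$, $l\ge 0$. So the right hand side equals $1$
if $\kappa=\lambda-qi\alpha$ with an integer $0\le i\le j$, and it equals $0$
otherwise. We substitute this into \eqref{eq:sum} and use \eqref{eq:mult}.
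$\square$

\subsection{}
\label{growth}
Since $\alpha$ and $\beta$ are adjacent, the number
$\pair{\sigma}{\alpha}=2-\pair{\beta}{\alpha}$ equals $3$, $4$ or $5$. Define
integers $b$ and $c$ by
$$
(q-1)(\pair{\sigma}{\alpha}-1)=b+qc,\qquad 0\le b<q.
$$
We have $q\le 2(q-1)$ and $4(q-1)<4q$, so $1\le c\le 3$. For $s\ge 2$ put
$$
\nu_s=(p^s-1-c)(\rho-\varpi_\beta),\qquad \lambda_s=q\nu_s+(q-1)\sigma .
$$

{\bf Theorem.} {\em The numbers $\gfd\Inv_rT(\lambda_s)$ tend to infinity with
$s$.}

{\bf Proof.} For large $s$ we can take $\nu=\nu_s$ in \ref{key}. Then
$a=p^s-1-c$ and
$$
m=qa+(q-1)+(b+qc)=(qp^s-1)+b .
$$
The Steinberg module $\Delta(qp^s-1)$ is tilting, so $T(m)$ is a direct summand
of $\Delta(qp^s-1)\otimes T(b)$. The Weyl factors of this product are
$\Delta(qp^s-1+w)$, where $w$ runs over the weights of $T(b)$. They all have the
form $\Delta(m-2d)$ with $0\le d\le b<q$. Hence
$(T(m):\Delta(m-2qi))=0$ for $i>0$.

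By \ref{key} it follows that $M$ and its submodule $\Delta(a)$ coincide in all
weights $\ge D$. So $\gfd(M/\Delta(a))\le D/2$ by \ref{sl2}(i). Now \ref{gfd}
and \eqref{eq:res} give
$$
\gfd\Delta(a)\le\max(\gfd\Inv_rT(\lambda_s),\,D/2+1).
$$
Write $a+1=p^s-c=p^tu$ with $p\nmid u$. Since $1\le c\le 3$ and $s\ge 2$, the
number $p^t$ divides $c$. So $u\ge(p^s-3)/3$, and by \ref{sl2}(ii) the left
hand side tends to infinity. As $D$ does not depend on $s$, the Theorem follows.
$\square$

\subsection{}
\label{typical}
The weights $\nu_s$ are rather special. However, a good filtration fails to
exist for many more weights $\nu$.

{\bf Proposition.} {\em In the situation of \ref{key} suppose that
$\pair{\beta}{\alpha}=-1$, that $a\ge D+2(p-1)$ and that $p\nmid a+1$. Then
$\Inv_rT(\lambda)$ has no good filtration.}

{\bf Proof.} Here $m=qa+3(q-1)$. So $T(m)$ is a direct summand of the tilting
module
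$$
L(q-1)\otimes T(a+1)^{[r]}\otimes T(q-2).
$$
By \ref{sl2} each Weyl factor $\Delta(a+1-2i)$ of $T(a+1)$ contributes to this
product Weyl factors $\Delta(m-2(qi+e))$ with $0\le e\le q-2$. The value $e=0$
occurs exactly once. Hence
$$
(T(m):\Delta(m-2qi))\le(T(a+1):\Delta(a+1-2i)).
$$
By the linkage principle the right hand side vanishes unless $i\equiv 0$ or
$i\equiv a+2$ modulo $p$.

Define $j$ by $1\le j\le p-1$ and $j\equiv a+1\pmod p$. No $i$ with
$1\le i\le j$ satisfies either congruence, and $a-2j\ge D$. So \ref{key} shows
that $M_{a-2j}$ is contained in the submodule $\Delta(a)$.

Suppose that $M$ has a good filtration. Since $a$ is its highest weight, there
is a surjection $M\to\nabla(a)$. The image of $\Delta(a)$ then contains the line
$\nabla(a)_{a-2j}$. But this image lies in $L(a)$. The last $p$-adic digit of
$a$ is $j-1$, so by Steinberg's tensor product theorem $a-2j$ is not a weight of
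$L(a)$. This contradiction shows that $\gfd M>0$, and we conclude by
\eqref{eq:res}. $\square$

For $G=SL_3$ take $\alpha=\alpha_1$ and $\beta=\alpha_2$. Then
$\sigma=2\alpha_1+\alpha_2=3\varpi_1$, $D=6$ and $c=1$. With $r=1$ we get the
examples given in the Introduction.

\section{Tensor ideals.}

\subsection{}
\label{wall}
{\bf Lemma.} {\em Let $\cI$ be a tensor ideal containing a module which is not
projective over $G_1$. Then there exist $\beta\in\Pi$ and an integer $C$ such
that $\cI$ contains $T(\lambda)$ for all $\lambda\in X_+$ with
$\pair{\lambda}{\beta}=0$ and $\pair{\lambda}{\delta}\ge C$ for
$\delta\in\Pi\setminus\{\beta\}$.}

{\bf Proof.} By \ref{tmc} there are $T(\mu)\in\cI$ and $\beta\in\Pi$ such that
$l=\pair{\mu}{\beta}\le p-2$. Given $\lambda$ as in the statement, put
$\eta=\lambda-\mu+l\beta$. Then $\pair{\eta}{\beta}=l$, and $\eta$ is dominant
if $C$ is large enough. The module $N=T(\mu)\otimes T(\eta)$ lies in $\cI$.

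We compute $N[\mu+\eta,\beta]$ in two ways. First, by \ref{string} it is
$$
T(\mu)[\mu,\beta]\otimes T(\eta)[\eta,\beta]\simeq L(l)\otimes L(l).
$$
The module $L(l)$ is self-dual and its dimension $l+1$ is prime to $p$. So this
product has a trivial direct summand.

Second, write $N$ as a direct sum of modules $T(\kappa)$, where
$\kappa\le\mu+\eta$. Only the summands with $\kappa\in\mu+\eta+\BZ\beta$ have
weights in $\mu+\eta+\BZ\beta$. By \ref{string} each of them contributes the
indecomposable $SL_2$-module $T(\pair{\kappa}{\beta})$. By the Krull--Schmidt
theorem one of these $\kappa$ satisfies $\pair{\kappa}{\beta}=0$. Thus
$\kappa=\mu+\eta-l\beta=\lambda$, and $T(\lambda)\in\cI$. $\square$

\subsection{Proof of the Main Theorem}
(i) Take $\beta$ as in \ref{wall}. Since $G$ is simple of rank at least two,
there is a simple root $\alpha$ adjacent to $\beta$. The weights $\lambda_s$ of
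\ref{growth} are orthogonal to $\beta$, and their other coordinates tend to
infinity. So $T(\lambda_s)\in\cI$ for large $s$, and we apply Theorem
\ref{growth}.

(ii) The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are trivial. Assume
(d). By \ref{tmc} any indecomposable $T\in\cI$ has the form \eqref{eq:donkin}.
The first factor there has a simple $G_r$-socle, so its $G_r$-invariants form a
trivial $G$-module of dimension $0$ or $1$. Hence $\Inv_r(T)$ is $0$ or
$T(\lambda_1)$. This proves (a).

It remains to show that (c) fails if (d) fails. For $r=1$ this is part (i). Let
$r>1$, and put $q'=p^{r-1}$ and $Q=T(2(q'-1)\rho)$. Over $G_{r-1}$ the module
$Q$ is the injective hull of the trivial module, so $Q^{G_{r-1}}=k$. By
\eqref{eq:donkin} the module $\Phi(T)=Q\otimes T^{[r-1]}$ is tilting for any
$T\in\cT$, and we have
\begin{equation}
\label{eq:phi}
\Inv_r\Phi(T)\simeq\Inv_1(T).
\end{equation}

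Let $\cJ$ consist of all $T\in\cT$ such that $\Phi(T)\in\cI$. It is closed under
direct sums and summands. As $Q$ is a direct summand of
$Q\otimes Q^*\otimes Q$, the module $\Phi(T\otimes T')$ is a direct summand of
$\Phi(T)\otimes Q^*\otimes\Phi(T')$. Hence $\cJ$ is a tensor ideal.

Since (d) fails, there are $T(\mu)\in\cI$ and $\beta\in\Pi$ with
$\pair{\mu}{\beta}\le q-2$. Choose $\mu_1\in X_+$ with
$\pair{\mu_1}{\beta}=p-2$, and put $\mu'=2(q'-1)\rho+q'\mu_1$. Then
$\pair{\mu'}{\beta}=q-2$. So $\mu'-\mu$ is dominant once the other coordinates
of $\mu_1$ are large enough. For such a choice $\Phi(T(\mu_1))\simeq T(\mu')$ is
a direct summand of $T(\mu)\otimes T(\mu'-\mu)$, and therefore
$T(\mu_1)\in\cJ$. By \ref{tmc} the module $T(\mu_1)$ is not projective over
$G_1$. Part (i) applied to $\cJ$, together with \eqref{eq:phi}, shows that (c)
fails. $\square$

\subsection{}
For $G=SL(V)$ the symmetric algebra $S(V^{\oplus d})$ has a good filtration. If
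$\dim V=2$, then by \cite{K} so has its untwisted ring of $G_r$-invariants.

{\bf Corollary.} {\em Let $G=SL(V)$, where $n=\dim V\ge 3$. For any $p$ and $r$,
and for all sufficiently large $d$, some homogeneous component of
$\Inv_rS(V^{\oplus d})$ has no good filtration.}

{\bf Proof.} Take $\beta=\alpha_{n-1}$ and $\alpha=\alpha_{n-2}$. By
\ref{growth} we can choose $s$ such that $\Inv_rT(\lambda_s)$ has no good
filtration. The weight $\lambda_s$ corresponds to a partition of some integer
$e$ into $n-2$ distinct parts. Such a partition is $p$-regular. The tilting
module of a $p$-regular partition of $e$ with at most $n$ parts is a direct
summand of $V^{\otimes e}$, see \cite{E}, \S 4. Finally, for $d\ge e$ the module
$V^{\otimes e}$ is a direct summand of $S^e(V^{\oplus d})$. $\square$

\subsection{}
{\em Remark.} In our examples the obstruction to a good filtration comes from a
Weyl submodule. So they leave open whether $\Inv_r(T)$ always has a Weyl
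filtration for tilting $T$. We do not know the answer.

\end{document}
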